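\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\memb}{\mathsf{memb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}

\title{Minimum-Membership Geometric Set Cover:\\ The Threshold for Unit Squares and a Constant for Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textit{minimum-membership geometric set cover} (MMGSC), one must cover a point set by objects from a given family while minimizing the largest number of chosen objects that contain one input point. We prove three results.
\begin{itemize}
\item For unit squares, we give a $(2+\eps)$-approximation algorithm with running time $n^{O(1/\eps)}$. The best previous polynomial-time guarantee was $16\cdot\opt+36$. Every ratio below $2$ is NP-hard, so the approximation threshold is exactly $2$.
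\item For unit disks, and for similarly sized squares, we give the first polynomial-time constant-approximation algorithms.
\item For halfplanes, where a PTAS is known, we show that the problem is NP-hard.
\end{itemize}
The last two results answer questions of Bandyapadhyay, Lochet, Saurabh and Xue [SoCG'23]. The algorithms are deterministic, and they allow the membership to be measured on a point set different from the one being covered.
\end{abstract}

\section{Introduction}
A geometric set cover of a point set $S$ is a subfamily of a given family $\mathcal R$ of objects whose union contains $S$. Covers are usually judged by their size. When the objects are ranges of transmitters, however, the real cost is interference, which occurs where many chosen objects overlap. This leads to \textit{minimum-membership geometric set cover} (MMGSC). We study it in the general form introduced by Bandyapadhyay, Lochet, Saurabh and Xue~\cite{BLSX}.

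\begin{definition}[generalized MMGSC]
Given finite sets $S,S'\subseteq\mathbb R^2$ and a family $\mathcal R$ covering $S$, find a cover $\Z\subseteq\mathcal R$ of $S$ minimizing the membership $\memb(S',\Z)=\max_{p\in S'}|\{R\in\Z:p\in R\}|$. We write $\opt$ for the minimum and $n=|S|+|S'|+|\mathcal R|$.
\end{definition}

Ordinary MMGSC is the case $S'=S$. If $S'$ has a point in every face of the arrangement of $\mathcal R$, we get \textit{minimum-ply geometric set cover} (MPGSC)~\cite{BBL}. Throughout, objects are closed and squares are axis-parallel.

For arbitrary set systems, Kuhn et al.~\cite{Kuhn} showed that the best possible ratio is $\Theta(\log n)$. Erlebach and van Leeuwen~\cite{EvL} proved that any ratio below $2$ is NP-hard for unit squares and for unit disks. They also gave a $5$-approximation for unit squares in time $n^{O(\opt)}$. The first polynomial-time constant approximation for unit squares is the main theorem of~\cite{BLSX}, whose proof gives membership $144\cdot\opt+72$. Govindarajan and Sarkar~\cite{GS} improved this to $16\cdot\opt+36$, the best bound we know of. For the special case of MPGSC, Durocher, Keil and Mondal~\cite{DKM} obtained ratio $8+\eps$, and Biedl, Biniaz and Lubiw~\cite{BBL} obtained ratio $2$ for constant $\opt$, with a matching hardness result.

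Our first result closes the gap for both problems, at the price of a larger polynomial running time.

\begin{restatable}{theorem}{thmsq}\label{thm-sq}
For every $\eps\in(0,1]$, generalized MMGSC with unit squares can be approximated within a factor $2+\eps$ in $n^{O(1/\eps)}$ time. It can be approximated within a factor $2$ in $n^{O(\opt+1)}$ time.
\end{restatable}

Bandyapadhyay et al.\ asked whether their constant approximation extends to unit disks or to similarly sized squares. For unit disks, the question had been raised even for constant $\opt$~\cite{BBL}. There is a real obstacle. The analyses in~\cite{BLSX,GS} compare with the natural linear program, and for unit disks its integrality gap is unbounded. Indeed, for every $m$, Pach and P\'alv\"olgyi~\cite{PP} construct (in dual form) points and unit disks, with each point in exactly $m$ disks, such that every $2$-coloring of the disks gives one color to all $m$ disks through some point. Weights $1/m$ have fractional membership $1$, yet every cover has membership $m$. Nevertheless, the answer is positive.

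\begin{restatable}{theorem}{thmdisk}\label{thm-disk}
Generalized MMGSC has a polynomial-time constant-approximation algorithm for unit disks, and also for squares with side lengths in $[1,\rho]$, for every fixed $\rho$.
\end{restatable}

The same authors gave a PTAS for halfplanes and asked whether that problem is NP-hard. We settle this too.

\begin{restatable}{theorem}{thmhalf}\label{thm-half}
MMGSC with halfplanes is NP-hard, even when $S'=S$ and all halfplanes are lower halfplanes. In particular, it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{restatable}

Both algorithms sweep over an unknown solution while keeping an approximate record of its overlaps in $O(\log n)$ bits. For unit squares, the solution splits into monotone chains, and a few evenly spaced squares of each chain suffice. Chains interact at length only along diagonals of the grid, and diagonals leave a horizontal slab quickly. For unit disks, the record is a monotone function on $O(\log n)$ dyadic intervals, updated for a random sample of the chosen objects.

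\paragraph{Other related work.}
We use several existing ideas. Slabs of height two appear in~\cite{BBL}. Sweeping unit squares modulo one is due to Chan and Hu~\cite{CH}, who simplified a dynamic program of Erlebach and van Leeuwen~\cite{EvL2}. Section~\ref{sec-disk} uses the grid reduction of~\cite{BLSX}, the sandglass argument of Huang et al.~\cite{HGZW} (following Amb\"uhl et al.~\cite{AEMN}), and a lemma of Keszegh and P\'alv\"olgyi~\cite{KP}. Its rounding of intervals is modeled on the q-digest of Shrivastava et al.~\cite{SBAS}, and its derandomization on Raghavan's pessimistic estimators~\cite{Rag}.

\paragraph{Organization.}
Sections~\ref{sec-sq}, \ref{sec-disk} and~\ref{sec-half} prove the three theorems and can be read independently. Section~\ref{sec-con} lists what remains open. Below, a \textit{minimal} cover is an inclusion-minimal one. Each of its objects has a \textit{private point} of $S$, which lies in no other object of the cover.

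\section{$(2+\eps)$-approximation for unit squares}\label{sec-sq}
We identify a unit square with its top-right corner $q$. It contains a point $p$ exactly when $q\in R_p:=p+[0,1]^2$. Let $\bar z\in[0,1)^2$ denote the point $z$ reduced modulo one. We assume that the reduced input points and corners have distinct nonzero $x$-coordinates, and likewise $y$-coordinates. To achieve this without changing incidences, enlarge all squares slightly, perturb everything by a smaller amount, and rescale.

\subsection{Restricting $S$ to a slab}
\begin{lemma}\label{lem-slab}
For each integer $j$, let $\Z_j$ cover the points of $S$ in the slab $\mathbb R\times[2j,2j+2)$, using only squares that meet this slab. If every $\Z_j$ has membership at most $K$, then $\bigcup_j\Z_j$ covers $S$ with membership at most $2K$.
\end{lemma}
\begin{proof}
The squares containing $p$ lie in $\mathbb R\times[y(p)-1,y(p)+1]$, which meets only two slabs.
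\end{proof}

So assume that $S\subseteq\mathbb R\times[0,2)$ and that all squares meet this slab. Let $\Box_{a,b}=[a,a+1)\times[b,b+1)$ be the cell in column $a$ and row $b$. All corners $q$ lie in rows $0,1,2$, and we may discard the points of $S'$ outside rows $-1,\dots,2$. For $p\in\Box_{a,b}$, the square $q$ contains $p$ exactly in the following four cases.
\[
\begin{array}{c|cccc}
\text{cell of }q&\Box_{a,b}&\Box_{a+1,b+1}&\Box_{a+1,b}&\Box_{a,b+1}\\\hline
\text{quadrant at }\bar p\text{ containing }\bar q&\text{NE}&\text{SW}&\text{NW}&\text{SE}
\end{array}
\]
All quadrants are closed.

\subsection{Chains and views}
A \textit{chain} is a possibly empty sequence $q_1,\dots,q_m$ of corners in one cell, with increasing $x$-coordinates and monotone $y$-coordinates. It is declared \textit{descending} or \textit{ascending} according to the direction of the $y$-coordinates.

\begin{fact}\label{fact-chains}
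The squares of a minimal cover in any one cell can be partitioned into two descending and two ascending chains.
\end{fact}
\begin{proof}
Label each square by the quadrant that the table gives for one of its private points. If two squares of a cell are labeled NE and one is NE of the other, then the former contains the private point of the latter, which is impossible. So these squares form a descending chain. The other labels are symmetric.
\end{proof}

We therefore look for four chains in each cell, and sixteen chains are relevant to a point $p\in\Box_{a,b}$. Eight of them are called \textit{transversal} for $p$: the descending chains of $\Box_{a,b}$ and $\Box_{a+1,b+1}$, and the ascending chains of $\Box_{a+1,b}$ and $\Box_{a,b+1}$.

The \textit{curve} of a chain is the polygonal path $\bar q_0,\bar q_1,\dots,\bar q_{m+1}$. Its two ends are $(0,1),(1,0)$ for a descending chain and $(0,0),(1,1)$ for an ascending chain. A point on the segment $\bar q_j\bar q_{j+1}$ has \textit{position} $j$. A descending curve and an ascending curve meet exactly once.

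Fix integers $k\ge0$ and $t\ge1$. For $0\le j\le m$, the \textit{window} at $j$ is
\[
W(j)=\{i\in[m]:\ i\in\{j,j+1\},\text{ or }t\text{ divides }i\text{ and }|i-j|\le k+t\}.
\]
It has $O(k/t+1)$ elements. A \textit{view} of a chain consists of $m$ and a list of pairs $(i,q_i)$, whose indices include $W(0)\cup W(m)$. From a view we compute an \textit{estimate} for $p$ by counting
\begin{itemize}
\item the listed indices $i$ with $q_i\in R_p$, and
\item the unlisted indices $i\in[m]$ for which $R_p$ meets the bounding box of the nearest listed corners before and after $i$.
\end{itemize}
An unlisted corner lies in that box. Hence the estimate is never smaller than the number $c$ of squares of the chain containing $p$. We say that the view \textit{resolves} $p$ if both of the following hold: if $c\ge1$, some listed square contains $p$; and if $c\le k$, the estimate is at most $c+2(t-1)$.

\begin{lemma}\label{lem-view}
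Consider a view of one of the sixteen chains relevant to $p$.
\begin{enumerate}
\item[(i)] If the chain is not transversal for $p$, the view resolves $p$.
\item[(ii)] Suppose that the chain is transversal, $z$ is a point of its curve with position $j$, and the view lists $W(j)$. If $\bar p$ is NE or SW of $z$ (for a descending chain), or NW or SE of $z$ (for an ascending chain), the view resolves $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find $0\le\alpha\le j<\beta\le m+1$, with $W(j)$ listed, such that
\begin{quote}
$(*)$\quad $q_i\in R_p$ for $\alpha<i<\beta$, while the bounding boxes of $q_1,\dots,q_\alpha$ and of $q_\beta,\dots,q_m$ both miss $R_p$.
\end{quote}
By reflection it suffices to treat a descending chain, with quadrant NW in (i) and NE in (ii).

In (i), take $\alpha=j=0$, and let $\beta$ be the first index with $q_\beta\notin R_p$, or $m+1$ if there is none. Every later corner violates the same coordinate inequality as $q_\beta$. (When the reflection reverses the chain, $j=0$ becomes $j=m$.)

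In (ii), if $\bar p$ is NE of $z$, take $\alpha=j$ and $\beta=j+1$. The reduced corners up to $\alpha$ are left of $\bar p$, and the others are below it. If $\bar p$ is SW of $z$, let $\alpha$ be the number of reduced corners left of $\bar p$, and let $\beta$ be the index of the first one below $\bar p$, or $m+1$. Then $\alpha\le j<\beta$ and $(*)$ holds.

Now $c=\beta-\alpha-1$. If $c\ge1$, then $j$ or $j+1$ lies strictly between $\alpha$ and $\beta$, and it is listed. Suppose $c\le k$. Then $\alpha\ge j-k$ and $\beta\le j+k+1$. Round $\alpha$ down and $\beta$ up to multiples $\alpha',\beta'$ of $t$. Each of these is in $W(j)$ or outside $[m]$. By $(*)$, only indices strictly between $\alpha'$ and $\beta'$ are counted, and there are at most $c+2(t-1)$ of them.
\end{proof}

\subsection{Separating the two diagonal directions}
The \textit{descending batch} $s$ consists of the descending chains in the cells $\Box_{a,b}$ with $a-b=s$. The \textit{ascending batch} $s$ consists of the ascending chains in the cells with $a+b=s$. Only three rows contain corners, so a batch has at most six nonempty chains. The transversal chains for $p\in\Box_{a,b}$ lie in two batches: descending batch $a-b$ and ascending batch $a+b+1$. We show that a little advance information makes one of these two unnecessary.

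The \textit{skeleton} of a cell $\Box$ consists of the following data.
\begin{itemize}
\item For each descending chain $D$ and ascending chain $A$ that are transversal for the points of $\Box$, the point $z(D,A)$ where their curves meet. There are sixteen such points, each specified by four curve vertices.
\item For each chain of $\Box$, the view listing the windows at $0$, at $m$, and at the positions of the eight crossing points in which this chain takes part (over all cells).
\end{itemize}
A skeleton is thus described by $O(k/t+1)$ integers of $O(\log n)$ bits.

We assign each point $p\in\Box$ to one of its two batches, using only the skeleton of $\Box$. If for every transversal $A$ there is a transversal $D$ with $\bar p$ NW or SE of $z(D,A)$, we assign $p$ to its descending batch. Otherwise we assign it to its ascending batch.

\begin{lemma}\label{lem-sep}
For each chain relevant to $p$ that is outside the batch assigned to $p$, the skeleton view resolves $p$.
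\end{lemma}
\begin{proof}
Non-transversal chains are handled by Lemma~\ref{lem-view}(i). If $p$ is assigned to its descending batch, Lemma~\ref{lem-view}(ii) applies to every transversal $A$. Otherwise there is one $A$ such that $\bar p$ is NE or SW of $z(D,A)$ for every transversal $D$, and Lemma~\ref{lem-view}(ii) applies to all these $D$.
\end{proof}

\begin{lemma}\label{lem-dp}
For a slab instance, there is an $n^{O(k/t+1)}$-time algorithm that either fails or returns a cover of membership at most $k+32(t-1)$. It does not fail if a cover of membership at most $k$ exists.
\end{lemma}
\begin{proof}
We describe a nondeterministic procedure that outputs squares one at a time and stores $O(k/t+1)$ integers of $O(\log n)$ bits. An accepting run can then be found by searching its configuration graph, which has $n^{O(k/t+1)}$ vertices.

The procedure visits the integers $s$ in increasing order, skipping those with no input in columns $s-3,\dots,s+3$. It stores a guessed skeleton for each cell of these columns in rows $-1,\dots,3$. Each skeleton is guessed once, when its column enters the range. These skeletons determine which points are assigned to the two batches numbered $s$, and they contain views of all chains relevant to those points. The two batches are processed one after the other.

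To process a batch, keep for each of its chains a counter $j$, initially $0$, and the corners indexed by $W(j)$. When an index enters the window, copy its corner from the skeleton if it is listed there, and guess it otherwise. An index belongs to $W(j)$ for a consecutive range of $j$, so it receives a single corner. Output these corners, and check that they lie in the correct cell and that consecutive ones are ordered as the chain requires.

Visit the points $p$ assigned to the batch by increasing $x(\bar p)$. At $p$, advance each counter as long as $j<m$ and $x(\bar q_{j+1})<x(\bar p)$. Take the skeleton views of the sixteen relevant chains, adding the current windows for the chains of this batch. If $p\in S$, require some listed square to contain $p$. If $p\in S'$, require the sixteen estimates to sum to at most $k+32(t-1)$. After the last point, advance each counter to the end of its chain.

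In an accepting run, every chain is generated once and agrees with all views used for it. Every point is tested in some batch, whether or not the guessed crossing points are correct. So the output covers $S$ and has the stated membership.

Conversely, take a minimal cover of membership at most $k$, split it by Fact~\ref{fact-chains}, and guess its chains and skeletons. When $p$ is tested, the chains outside the batch are resolved by Lemma~\ref{lem-sep}. For a chain in the batch, the point $z$ of its curve with $x(z)=x(\bar p)$ has position $j$. Since $\bar p$ is vertically aligned with $z$, Lemma~\ref{lem-view} applies. All sixteen views therefore resolve $p$, and both tests pass.
\end{proof}

\subsection{Putting everything together}
In each slab that meets $S$, run Lemma~\ref{lem-dp} for $k=0,1,2,\dots$ with $t=\lfloor\eps k/64\rfloor+1$, and stop at the first success. This happens for some $k\le\opt$, and the cover found has membership at most $(1+\eps/2)\opt$. As $k/t\le64/\eps$, the time is $n^{O(1/\eps)}$. Taking $t=1$ instead gives membership at most $\opt$ in time $n^{O(\opt+1)}$. Lemma~\ref{lem-slab} now gives the theorem.
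\thmsq*

\section{Constant approximation for unit disks and similarly sized squares}\label{sec-disk}
Disks have radius $1$. If $\opt=0$, the objects avoiding $S'$ form an optimal cover. Otherwise, by trying all values, we may assume that we know $k=\opt\ge1$. Our goal is a cover of membership $O(k)$.

\subsection{Restricting $S$ to a grid cell}
Use a grid of half-open cells of side $1/100$. All objects through a given point together meet $O(1)$ cells. As in~\cite{BLSX}, it thus suffices to cover the points of each cell separately, with membership $O(k)$, by objects meeting that cell.

So let $S$ lie in a cell $\Sigma$ met by all objects, and discard the points of $S'$ that lie in no object. The whole instance now occupies $O(1)$ cells. If an object contains $\Sigma$, we output it. Otherwise, in the case of disks, every center is at distance more than $0.98$ from every point of $\Sigma$. For disks we need one more step, the sandglass argument of~\cite{HGZW}.

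\begin{lemma}\label{lem-sand}
One can list $O(n^4)$ subsets of $S$ in polynomial time with the following property. For every cover $\Z$ by disks, some listed set $X$ is covered by the disks of $\Z$ centered outside the row of $\Sigma$, while $S\setminus X$ is covered by those centered outside its column.
\end{lemma}
\begin{proof}
Call the disks centered in the column or row of $\Sigma$ north, south, east or west disks, in the obvious way. Let $a,b\in\Sigma$ and $b-a=(u,v)$. If $v\ge|u|$, then moving from $a$ to $b$ does not increase the distance to the center of any north disk. So a north disk containing $a$ contains $b$. The other directions are symmetric.

Let $A_N$ be the set of points of $S$ that lie in a north disk of $\Z$ and in no disk of $\Z$ centered outside the column. Put
\[
X_N=\{p\in S:\ (y+x)(p)\ge\min_{A_N}(y+x),\ \ (y-x)(p)\ge\min_{A_N}(y-x)\},
\]
with $\min\emptyset=\infty$. Define $X_S$ symmetrically for south disks, and let $X=X_N\cup X_S$. There are $O(n^4)$ candidates for $X$. The claim about $S\setminus X$ is immediate.

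Suppose that $b\in X_N$ lies only in east or west disks of $\Z$, say in a west disk $D$. Let $a\in A_N$ minimize $y+x$, and write $b-a=(u,v)$, so that $u+v\ge0$. If $v\ge u$, then $v\ge|u|$, and the north disk containing $a$ contains $b$. If $v<u$, then $u\ge|v|$, and $D$ contains $a$. Both are contradictions. For an east disk use $y-x$. The case $b\in X_S$ is symmetric.
\end{proof}

We try all $X$ and solve the two resulting instances separately, losing a factor $2$. After exchanging the axes in one of them, we may assume that \emph{no disk is centered in the row of $\Sigma$}.

\subsection{Ordering the objects}
Let $P$ be a linearly ordered point set. Write $A\prec_P B$ if there are $p<p'$ in $P$ with $p\in A\setminus B$ and $p'\in B\setminus A$. A family is \textit{ABA-free} on $P$ if no two of its members satisfy both $A\prec_PB$ and $B\prec_PA$. A sequence $D_1,\dots,D_m$ is \textit{aligned} with $P$ if there are no $i<j$ with $D_j\prec_PD_i$. We order $S$ by $x$-coordinate. Ties in all orders are broken arbitrarily.

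\begin{lemma}\label{lem-order}
For some constant $r$, we can partition the objects into at most $r$ groups, and for each group partition $S'$ into at most $r$ linearly ordered parts, in polynomial time, so that the following hold.
\begin{enumerate}
\item[(i)] Each group is ABA-free on each of its parts.
\item[(ii)] In any minimal cover, the objects of one group can be arranged in a sequence that is aligned with $S$ and, for each part $P$ of that group, is aligned with $P$ or with its reverse.
\end{enumerate}
\end{lemma}

For both shapes, the parts are the intersections of $S'$ with grid cells.

\begin{proof}[Proof for squares]
Group the squares by the cells containing their four corners, and order each part by $x$-coordinate. Opposite sides of a square lie in different rows or columns. So for each group and each cell there is one corner type such that, inside the cell, every square of the group coincides with the quadrant it spans at that corner. If $A\prec_PB$ for points $P$ in this cell, then the two quadrants are not nested, and the apex of $A$ is strictly left of the apex of $B$. This proves (i).

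For (ii), assume by symmetry that the corner type for $\Sigma$ is bottom-left. Denote the side coordinates of a square by $x^-,x^+,y^-,y^+$. In a minimal cover, no two bottom-left quadrants of the group are nested. Sort the squares so that $x^-$ increases. Then $y^-$ decreases, and $x^+-y^+=x^--y^-$ increases. The sequence is aligned with $S$ and with every part whose corner type is a left corner.

If two bottom-right quadrants are not nested, then $x^+$ and $y^-$ change in the same direction, so the later square has smaller $x^+$. Such parts are aligned in reverse. If two top-right quadrants are not nested, then $x^+$ and $y^+$ change in opposite directions, so the later square has larger $x^+$. Such parts are aligned.
\end{proof}

For disks, say that a vector $u$ \textit{separates} cells $C$ and $\Pi$ if $\langle c-p,u\rangle$ has the same nonzero sign for all $c\in C$ and $p\in\Pi$. Let $u^\perp$ be $u$ rotated by $90^\circ$.

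\begin{fact}\label{fact-disk}
Let $u$ separate $C$ and $\Pi$, and let $D,D'$ be unit disks with centers $c,c'\in C$. If $p\in\Pi\cap(D\setminus D')$ and $p'\in\Pi\cap(D'\setminus D)$, then $\langle p'-p,u^\perp\rangle$ and $\langle c'-c,u^\perp\rangle$ are nonzero and have the same sign.
\end{fact}
\begin{proof}
Rotate so that $u$ is vertical and $C$ is above $\Pi$. Let $g(s)=-\sqrt{1-s^2}$ on $[-1,1]$ and $g=\infty$ elsewhere. Inside $\Pi$, the disk $D$ is the region on or above the graph of $f_D(x)=y(c)+g(x-x(c))$, and similarly for $D'$. The two regions are not nested, so we may assume $x(c)<x(c')$. By convexity of $g$, the difference $f_D-f_{D'}$ is nondecreasing on the set where at least one term is finite. It is negative at $x(p)$ and positive at $x(p')$, so $x(p)<x(p')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-order} for disks]
Group the disks by the cell $C$ containing their centers. In a minimal cover, sort each group by the $x$-coordinates of the centers. The vector $(0,1)$ separates $C$ and $\Sigma$, so this sequence is aligned with $S$ by Fact~\ref{fact-disk}.

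Consider the part in a cell $\Pi$. If all disks of the group contain $\Pi$, any order works. Otherwise the midpoint of $C$ is at distance more than $0.98$ from the midpoints of both $\Pi$ and $\Sigma$. Choose $u$ at an angle of at most $60^\circ$ to both lines joining these midpoints to that of $C$. Then $u$ separates $C$ from both cells. Order the part by $\langle\cdot,u^\perp\rangle$. By Fact~\ref{fact-disk}, sorting the whole group by $\langle c,u^\perp\rangle$ gives a sequence aligned with the part. This proves (i).

It remains to compare the two orders on a minimal cover. The vectors $w$ with $\langle c-p,w\rangle>0$ on $C\times\Sigma$ form a convex set, which contains one of $\pm u$ and one of $(0,\pm1)$. Two disks of the cover with centers $c,c'\in C$ have private points in $\Sigma$. So by Fact~\ref{fact-disk}, $\langle c'-c,w^\perp\rangle$ never vanishes on this convex set, and its sign is constant. The two orders thus agree up to reversal.
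\end{proof}

\subsection{From covers to paths}
Let $G$ be a directed acyclic graph with a source and a set of terminal sinks. A \textit{path} will always run from the source to a terminal. An \textit{interval system} assigns a possibly empty interval of $[N]$ to each edge, where $N=2^\ell\ge2$.

The \textit{depth} of a sequence of intervals is the largest number of its members sharing an element. The sequence is \textit{ordered} if, ignoring empty intervals, no member lies entirely to the left of an earlier one. Given $d$ systems, the depth of a path is its largest depth in any system, and the path is ordered if it is ordered in every system. The next two subsections prove the following.

\begin{lemma}\label{lem-path}
Given an integer $k\ge1$ such that $G$ has an ordered path of depth at most $k$, we can find a path of depth at most $14k$ deterministically in $|G|^{O(1)}(dN)^{O(d)}$ time.
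\end{lemma}

To apply it, call $p\in P$ \textit{unskippable} for a family if every member that contains points of $P$ on both sides of $p$ also contains $p$.

\begin{fact}[Keszegh and P\'alv\"olgyi {\cite[Section 2]{KP}}]\label{fact-KP}
If a family is ABA-free on a finite ordered set $P$, then every member that meets $P$ contains an unskippable point.
\end{fact}

\begin{lemma}\label{lem-reduce}
If an instance as in Lemma~\ref{lem-order} has a cover of membership at most $k$, then we can find a cover of membership at most $28rk$ in polynomial time.
\end{lemma}
\begin{proof}
Let $S=\{p_1<\dots<p_s\}$. The vertices of $G$ are the pairs $(i,\mathbf D)$, where $0\le i\le s$ and the tuple $\mathbf D$ holds at most one object from each group. The source is $(0,\emptyset)$ and the terminals have $i=s$. There is an edge from $(i-1,\mathbf D)$ to $(i,\mathbf D')$ if some object of $\mathbf D'$ contains $p_i$, and $\mathbf D'$ either equals $\mathbf D$ or arises by putting a new object in one coordinate. The new object, if any, labels the edge. The labels of every path cover $S$.

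Create one system for each group and each of its parts $P$. Number the unskippable points of $P$ in order. An object of the group contains an interval of them, and we give this interval to the edges it labels. All other edges get the empty interval. Here $N=O(n)$ and $d\le r^2$.

An object of the group containing $p\in P$ contains some unskippable point by Fact~\ref{fact-KP}. Hence it contains the last unskippable point $\le p$ or the first one $\ge p$. So a path of depth at most $14k$ gives a cover of membership at most $28rk$.

It remains to exhibit an ordered path of depth at most $k$. Take a minimal cover of membership at most $k$, arrange its groups as in Lemma~\ref{lem-order}(ii), and assign each point of $S$ to a group that covers it. In each group keep a pointer, initially at the first object. At each assigned point $p$, move the pointer to the first object at or after it that contains $p$.

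This is always possible. Otherwise let $D_i$ be the last object containing $p$, and let $p'<p$ be the point at which the pointer first moved beyond $D_i$, say to $D_j$. Then $p'\in D_j\setminus D_i$ and $p\in D_i\setminus D_j$, contrary to alignment with $S$.

The pointers define a path whose labels in each group form a subsequence of that group's sequence. Its depth is at most $k$, since unskippable points belong to $S'$. If the interval of $B$ lies entirely to the left of that of $A$, then $B\prec_PA$. So by alignment, the path is ordered once some of the systems are reversed. Try all $2^d$ choices and apply Lemma~\ref{lem-path}.
\end{proof}

\subsection{Recording depths in few bits}
View the dyadic intervals of $[N]$ as the nodes of a binary tree of height $\ell$. A \textit{sketch} is a nonincreasing function $[N]\to\mathbb Z_{\ge0}$ that is constant on each block of some partition of $[N]$ into at most $3\ell+1$ dyadic intervals. Such a partition is a binary tree with $O(\ell)$ nodes, and the values form a monotone sequence. So there are only $2^{O(\ell+K)}$ sketches bounded by $K$.

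\begin{lemma}\label{lem-sketch}
Let $I_1,\dots,I_m$ be an ordered sequence of depth at most $k$. There are intervals $I_i'\supseteq I_i$ of depth at most $3k$ with the following property. For any bits $\xi_1,\dots,\xi_m$, put $F_i=\sum_{j\le i}\xi_j\mathbf 1_{I_j'}$. Then there are sketches $f_0=0,f_1,\dots,f_m$, where $f_i$ depends on the bits only through $\xi_1,\dots,\xi_i$, such that
\[
f_i\ge f_{i-1}+\xi_i\mathbf 1_{I_i}\qquad\text{and}\qquad\max f_i\le\max F_i .
\]
\end{lemma}
\begin{proof}
We may ignore empty intervals. Write $I_i=[b_i,e_i]$, and put $h_0=1$ and $h_i=\max_{j\le i}b_j$. The $h_i$ are nondecreasing, and $h_i\in I_i$ because the sequence is ordered.

\emph{Rounding the intervals.} Give each internal node capacity $k/\ell$ and each leaf infinite capacity. For $j=1,\dots,m$, pour one unit of mass along the path from the root to $e_j$, filling each node before moving to the next. Let $J_j$ be the deepest node receiving part of this unit, and let $e_j'=\max J_j$. In a second copy of the tree, do the same for the points $b_j$ in the order $j=m,\dots,1$. This gives nodes $J_j'$ and points $b_j'=\min J_j'$. Put $I_j'=[b_j',e_j']$.

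If $e_j<x\le e_j'$, the whole unit of $j$ lies in the $\ell$ internal ancestors of $x$. So for each $x$ this happens for at most $k$ indices $j$. Left endpoints are symmetric, and thus the $I_j'$ have depth at most $3k$.

\emph{Defining the sketches.} Let $\beta_i(x)=\max(\{1\}\cup\{b_j':j>i,\ b_j'\le x\})$, and set
\[
f_i(x)=\begin{cases}\max_{z\ge\beta_i(x)}F_i(z)&\text{if }x<h_i,\\ F_i(x)&\text{if }x\ge h_i.\end{cases}
\]
The intervals $I_1',\dots,I_i'$ all start at or before $h_i$, so $F_i$ is nonincreasing on $[h_i,N]$. Hence $f_i$ is nonincreasing, and clearly $\max f_i\le\max F_i$.

Let $T$ consist of the proper ancestors of the following nodes: the leaf $h_i$, each $J_j$ with $j\le i$ and $e_j'\ge h_i$, and each $J_j'$ with $j>i$ and $b_j'\le h_i$. Splitting the nodes of $T$ partitions $[N]$ into $|T|+1$ dyadic blocks. Each listed node is a union of blocks, so $f_i$ is constant on every block.

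Exactly $\ell$ nodes of $T$ contain $h_i$. A node of $T$ entirely to the right of $h_i$ is a proper ancestor of some $J_j$ with $j\le i$, so it was filled by indices $j'\le i$. Each such index has $h_{j'}\le h_i<e_{j'}$, and hence $h_i\in I_{j'}$. There are at most $k$ of these indices, so they fill at most $\ell$ nodes. Likewise, the nodes of $T$ entirely to the left of $h_i$ were filled in the second tree by indices $j'>i$ with $b_{j'}<h_i\le h_{j'}$, and there are at most $\ell$ of them. Thus $|T|\le3\ell$, and $f_i$ is a sketch.

\emph{The update inequality.} If $x\ge h_{i-1}$, then $f_{i-1}(x)=F_{i-1}(x)$ and $f_i(x)\ge F_i(x)$, which suffices. If $x<h_{i-1}$, then $f_{i-1}(x)=F_{i-1}(z)$ for some $z\in[\beta_{i-1}(x),h_{i-1}]$. When $x\in I_i$, we have $b_i'\le\beta_{i-1}(x)\le z\le h_i$, so $z\in I_i'$. Since $\beta_i(x)\le\beta_{i-1}(x)\le z$, we get
\[
f_{i-1}(x)+\xi_i\mathbf 1_{I_i}(x)\le F_i(z)\le f_i(x).\qedhere
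\]
\end{proof}

\subsection{Finding a path of small depth}
For $k=O(\log N)$, Lemma~\ref{lem-sketch} with all $\xi_i=1$ already gives a polynomial-size dynamic program. For larger $k$, we record only a random sample of the edges. A sample fixed in advance would be useless, because the path could avoid it. We therefore toss the coin for an edge only after the edge has been chosen.

\begin{proof}[Proof of Lemma~\ref{lem-path}]
We may assume $k\le|G|$. Put $L=\lceil\log_2(2dN)\rceil$, $\theta=\min\{1,L/k\}$ and $K=9\theta k\le9L$.

Consider the following one-player game. A state is a vertex of $G$ together with one sketch bounded by $K$ for each system. Play starts at the source with zero sketches. In a move, the player chooses an outgoing edge, and then a fresh random bit $\xi$ with mean $\theta$ is drawn. In each system, the player must then replace the sketch $f$ by a sketch $f'\ge f+\xi\mathbf 1_I$ bounded by $K$, where $I$ is the interval of the edge. The player wins by completing a move to a terminal, and loses if unable to continue.

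There are $|G|\,2^{O(dL)}$ states. Backward induction computes an optimal strategy and the winning probability $V$ of every state within the stated time. These probabilities are rationals with polynomially many bits.

A player can follow the promised path and use the sketches of Lemma~\ref{lem-sketch}. This wins unless $F_m(x)>K$ for some $x$ in some system. If $\theta=1$, that never happens, and any winning play gives a path of depth at most $K=9k$. So assume $\theta=L/k<1$. Each $F_m(x)$ is a sum of at most $3k$ independent bits, so Markov's inequality for $2^{F_m(x)}$ gives
\[
\Pr[F_m(x)>9L]\le2^{-9L}(1+\theta)^{3k}\le2^{-9L}e^{3L}\le2^{-L}.
\]
By a union bound, the initial state has $V\ge1/2$.

We now run the optimal strategy but choose the bits ourselves. For each of the $dN$ pairs $\sigma$ of a system and an element of $[N]$, let $Y_\sigma$ count the edges so far whose interval in that system contains that element. Let $X_\sigma$ count those among them with $\xi=1$. Define
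\[
\Phi=\sum_\sigma(1-\theta/2)^{-Y_\sigma}\,2^{-X_\sigma}.
\]
Initially $V/\Phi\ge1/(2dN)\ge2^{-L}$. Once the strategy has chosen an edge, let $V_\xi$ and $\Phi_\xi$ be the values after the move with bit $\xi$, where $V_\xi=0$ for a loss. Since $\mathbb E[2^{-\xi}]=1-\theta/2$,
\[
V=\theta V_1+(1-\theta)V_0\qquad\text{and}\qquad\Phi=\theta\Phi_1+(1-\theta)\Phi_0.
\]
So some bit satisfies $V_\xi/\Phi_\xi\ge V/\Phi$, and we choose it.

The value $V$ stays positive, so we reach a terminal. There $V=1$ and $\Phi\le2^L$. The final sketches dominate the counts $X_\sigma$, so $X_\sigma\le9L$. Consequently $e^{\theta Y_\sigma/2}\le(1-\theta/2)^{-Y_\sigma}\le2^{10L}$, which gives $Y_\sigma\le(20\ln2)k<14k$ for every $\sigma$.
\end{proof}

\subsection{Putting everything together}
In each cell $\Sigma$, apply Lemmas~\ref{lem-order} and~\ref{lem-reduce}. For disks, do so on both instances of every split from Lemma~\ref{lem-sand}, and keep the best cover found. Each cell is covered with membership $O(k)$, and hence so is $S$. All steps take polynomial time because $r$ is a constant.
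\thmdisk*

\section{NP-hardness for halfplanes}\label{sec-half}
We reduce from planar 3-SAT~\cite{Lic}. Replace each variable by a cycle of implications among its copies. The incidence graph stays planar and now has maximum degree three, and every variable occurs with both signs.

We restate satisfiability as follows. Each vertex must choose an \textit{option}, which is a set of incident edges that it \textit{serves}, so that every edge is served by an endpoint. A variable serves either its positive edges or its negative edges. A clause serves all its edges but one. We may subdivide edges if each new vertex serves exactly one of its two edges, and we may add isolated vertices with the empty option. No option of a degree-three vertex serves all of its edges or none of them.

For odd $k\ge3$, let $W_k$ be the graph on $[k^2]$ with \textit{long} edges $\{i,i+k\}$ and, for odd $i$, \textit{short} edges $\{i,i+1\}$. Written in rows of length $k$, it contains a hexagonal wall, and contracting its short edges gives a graph containing a square grid of side $\Omega(k)$. A subdivision of our graph can be embedded in a grid of polynomial size in polynomial time~\cite{Val}. For maximum degree three, a minor model yields a subdivision. So we may assume that our graph $\Gamma$ is a spanning subgraph of $W_k$, with $k$ polynomially bounded.

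Let $\lambda_t$ be the line $y=2tx-t^2$. For $\alpha<\beta$, let $v(\alpha,\beta)=(\frac{\alpha+\beta}2,\alpha\beta)$. The signed height of $\lambda_t$ above this point is $(t-\alpha)(\beta-t)$. So the point is below $\lambda_t$ if $\alpha<t<\beta$, on it if $t\in\{\alpha,\beta\}$, and above it otherwise. The set $S=S'$ consists of
\begin{enumerate}
\item[(a)] $v(i-\frac12,i+\frac12)$ for $1\le i\le k^2$;
\item[(b)] $v(i-\frac12,i+k-\frac12)$ for $1\le i\le k^2-k+1$;
\item[(c)] $v(i,j)$ for each edge $\{i,j\}$ of $\Gamma$ with $i<j$.
\end{enumerate}

For each vertex $t$ and each of its options, create a lower halfplane bounded by a small perturbation of $\lambda_t$. It should contain the point of an incident short edge exactly when the option serves that edge. It should contain the point of an incident long edge exactly when the option does \emph{not} serve it.

Such a perturbation exists. At most three points of $S$ lie on $\lambda_t$, and a slight tilt captures any prefix or suffix of them. If there are three, their edges from left to right are long, short, long. The only two missing patterns then correspond to serving all edges or none, and these are not options. Every other point has vertical distance at least $1/4$ from $\lambda_t$. So a tilt of order $k^{-2}$ preserves all other incidences, and all coordinates have $O(\log k)$ bits.

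\begin{lemma}
There is a cover of membership at most $k$ if and only if options can be chosen so that every edge of $\Gamma$ is served.
\end{lemma}
\begin{proof}
The points (a) are covered exactly when every vertex contributes a halfplane. Given this, the points (b) have membership at most $k$ exactly when every vertex contributes just one. Consider such a choice. The point of a short edge lies in at most two chosen halfplanes, and it is covered exactly when the edge is served. The point of a long edge lies in the $k-1$ halfplanes of the vertices between its endpoints, and in one more for each endpoint that does not serve it. So it is always covered, and its membership is at most $k$ exactly when the edge is served.
\end{proof}

Since the optimum is an integer at most $n$, an FPTAS would compute it exactly. This completes the proof of the theorem.
\thmhalf*

\section{Conclusion}\label{sec-con}
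We determined the approximation threshold of MMGSC with unit squares, extended constant approximation to unit disks and similarly sized squares, and proved NP-hardness for halfplanes.

Theorem~\ref{thm-disk} is unlikely to extend to all similarly sized fat objects. Chuzhoy and Naor~\cite{CN} showed that choosing one of several given intervals for each job, so as to minimize the depth, has no constant approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$. This is generalized MMGSC with nearly square rectangles. For small $\eta>0$, represent the interval $[a,b]$ of job $j$ by $[\eta j,1+\eta b]\times[-\eta j,1-\eta a]$. Put $(\eta j,-\eta j)$ in $S$ for each job $j$, and $(1+\eta t,1-\eta t)$ in $S'$ for each interval endpoint $t$.

Three questions remain. First, we do not know whether ratio exactly $2$ can be reached for unit squares in polynomial time when $\opt$ is unbounded. Second, both the ratio and the exponent in Theorem~\ref{thm-disk} are large, while the known lower bound on the ratio is only $2$. Third, we do not know a constant approximation for disks of different radii, or for squares of arbitrary sizes.

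\end{document}
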